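# Duality with local defects and the range of validity of the four-terminal formula for bond percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all planar four-terminal unit cells for which the generic duality formula gives the critical manifold of inhomogeneous bond percolation. The formula is exact if and only if the cell splits into three-terminal pieces of triangular or bow-tie type. Equivalently, the cell has none of three six-bond minors. For every other cell, no nonzero polynomial of first order in each probability vanishes on the critical manifold. This rigorously disproves the inhomogeneous formulas proposed for the kagome, $(4,8^2)$ and $(3,12^2)$ lattices. The proof applies duality to sparse defects in a self-dual lattice.

## I. Introduction

A porous sheet starts to conduct fluid at a sharp density of open channels. Bond percolation is the simplest model of this transition, and its exactly known planar thresholds rest on duality and the star-triangle transformation [1]. For a triangular arrangement of three-terminal cells, the critical condition is that all three terminals connect as often as none do [2,3].

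Four terminals are harder. Wu [4] conjectured the critical manifold of the checkerboard lattice. Ziff, Scullard, Wierman and Sedlock [5] proved it using the isoradial theorem of Grimmett and Manolescu [6]. Ohzeki [7] derived it by duality with real-space renormalization and proposed a generic formula for four-terminal cells.

A *cell* $G$ is a finite connected graph drawn in a square, with distinct terminals $A,B,C,D$ at the midpoints of the sides, in cyclic order. Translates of the square tile the plane, and each bond of the cell has its own probability. Ohzeki's formula is $P_G=0$, where

$$
\begin{aligned}
P_G={}&P(ABCD)-P(A|B|C|D)-P(AB|C|D)\\
&-P(BC|D|A)-P(CD|A|B)-P(DA|B|C)
\end{aligned}\tag{1}
$$

and bars separate the clusters of terminals inside one cell. This is also the one-cell critical polynomial of Scullard, Ziff and Jacobsen [8,9]. We call $G$ *exact* if $P_G$ vanishes at every critical point with all probabilities in $(0,1)$.

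The formula holds for the checkerboard lattice. It was proved on part of the bow-tie manifold in Ref. [5], and Ref. [10] reports machine-generated arguments for the rest, based on winding probabilities. For the kagome and $(4,8^2)$ lattices it disagrees slightly with simulations [11] and with polynomials computed on larger cells [9,12]. To our knowledge, this failure has not been proved for percolation, and no criterion separating the two situations is known.

We give such a criterion. Call $G$ *split* if either

- removing two opposite terminals disconnects the other two, or
- removing some vertex, possibly a terminal, leaves at most one pair of terminals connected.

Three cells play a special role:

- $G_1$ consists of two triangles $ABo$ and $CDo$. It generates the kagome lattice.
- $G_2$ is a cycle $A'B'CD$ with pendant bonds $A'A$ and $B'B$. It generates the $(4,8^2)$ lattice.
- $G_3$ is a cycle $A'BCD$ with the diagonal $A'C$ and a pendant bond $A'A$.

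Minors are obtained by deleting and contracting bonds while keeping the terminals distinct. We take them up to symmetries of the square.

**Theorem.** *For a cell $G$ the following are equivalent.*

1. *$G$ is exact.*
2. *Some nonzero multilinear polynomial vanishes on the critical manifold.*
3. *$G$ has none of $G_1,G_2,G_3$ as a minor.*
4. *$G$ is split.*

The implication $4\Rightarrow1$ is essentially known [3,5,10], and we include a short proof. The new content is that these cases exhaust the validity of Eq. (1) and of every other first-order formula.

Section II reviews duality and treats split cells. Section III shows that $G_1,G_2,G_3$ are not exact. Section IV proves the theorem, and Section V concludes. The longer derivations are in the appendices.

## II. Conventional analysis

### A. Duality

Call a probability vector $\mathbf p$ *subcritical* if the radii of open clusters have exponential tails, *supercritical* if the radii of dual clusters do, and *critical* otherwise. We use two standard facts.

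**(F1)** Both phases are open subsets of the closed parameter cube. This follows from the finite-size criterion [13].

**(F2)** If $\mathbf p<\mathbf p'$ in every coordinate, both in the open cube, then $\mathbf p$ is subcritical or $\mathbf p'$ is supercritical.

Fact (F2) combines two theorems. Connection probabilities decay exponentially below the threshold on weighted quasi-transitive graphs [14, Theorem 1.2]. Infinite primal and dual clusters cannot coexist on a doubly periodic planar graph [15], [14, Theorem 1.5].

Wrap the lattice on a torus of $n\times n$ cells. Let $F\in\{-1,0,1\}$ be the rank of the homology group generated by open cycles, minus one, and put $M_n=\mathbb E F$. The function $F$ is increasing and changes sign on passing to the dual configuration. A noncontractible cycle has diameter at least of order $n$. Hence $M_n\to-1$ in the subcritical phase and $M_n\to1$ in the supercritical phase. Inspection of the one-cell torus gives $M_1=P_G$.

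Every strictly increasing curve from $\mathbf 0$ to $\mathbf 1$ contains exactly one critical point and exactly one zero of $P_G$. Thus $G$ is exact precisely when the two coincide, and then the sign of $P_G$ determines the phase.

### B. Three-terminal pieces

A *tile* is a three-terminal piece with two base terminals and an apex. Let $\kappa$ be the probability that the base terminals are separated, and let $\gamma$ be the probability that the apex is joined to at least one of them. Put

$$
\phi=P(\text{all connected})-P(\text{none connected})=\gamma-\kappa. \tag{2}
$$

The five connection patterns correspond to the five noncrossing pairings of the six medial strands entering the tile. A half-turn exchanges "all" with "none" and fixes the other three pairings. A tile with $\phi=0$ is therefore invariant under the half-turn.

Suppose first that removing a vertex $o$ leaves at most one pair of terminals connected. By planarity such a pair is adjacent, say $A,B$. Then $C$ and $D$ hang from $o$ by two-terminal networks, possibly trivial. Assigning these networks to the neighbouring cells gives a triangular arrangement of tiles with $P_G=\phi$. A half-turn about a tile preserves this arrangement and exchanges vertices with faces, so it reverses $F$. Hence $P_G=0$ implies $M_n=0$ for all $n$, and the point is critical.

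Suppose next that removing $B,D$ separates $A$ from $C$. The cell consists of two tiles $L,R$ with common base $B,D$, and

$$
P_G=\gamma_L\gamma_R-\kappa_L\kappa_R. \tag{3}
$$

Following Ref. [5], add a base bond to each tile, with closed weights $\lambda=\gamma_L/\kappa_L$ and $1/\lambda$. One open weight may be negative. The two bonds together are closed with weight one, so $M_n$ is unchanged. When $P_G=0$, both modified tiles have $\phi=0$.

The tiles $L$ and $R$ alternate along rows. Each has two strands to either neighbour in its row and one strand to the tile of its own type in either adjacent row. A half-turn about a tile again preserves the arrangement and reverses $F$. Since $M_n$ is a finite signed sum, $M_n=0$. This proves that split cells are exact.

## III. Duality with local defects

### A. Tiles and chords

In the triangular arrangement, tiles joined at their base terminals form chains, and we regard position along a chain as time. The tiles of column $j$ have their bases on chain $j$ and their apexes on chain $j+1$. Tiles in adjacent columns alternate in time.

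Let $e_{2j}$ cut chain $j$, and let $e_{2j+1}$ join chains $j$ and $j+1$. Products are read from left to right in time. These are the Temperley–Lieb generators [16], with $e_i^2=e_i$ and $e_ie_{i\pm1}e_i=e_i$; generators whose indices differ by two or more commute. For $f_i=1-e_i$ we have

$$
f_i^2=f_i,\qquad f_if_{i\pm1}f_i=f_if_{i\pm1}+f_{i\pm1}f_i-f_{i\pm1}. \tag{4}
$$

The laws of a general tile and of a single chain bond, called the *link*, are

$$
L=1-\kappa f_0-\gamma f_1+\beta f_0f_1+\beta'f_1f_0,\qquad H=1-hf_0. \tag{5}
$$

Here $\beta$ and $\beta'$ are the probabilities that the apex is joined only to the later or only to the earlier base terminal. The link is closed with probability $h$. We extend $\phi$ linearly, so that $\phi(f_0)=1$, $\phi(f_1)=-1$, and $\phi$ vanishes on $1$, $f_0f_1$ and $f_1f_0$. A bar means complement: $\bar h=1-h$.

Take $U=HL$ or $U=LH$, and tune it to $\phi(U)=0$. Then

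$$
U=1-cf_0-cf_1+bf_0f_1+b'f_1f_0. \tag{6}
$$

For $U=HL$, Eq. (4) gives

$$
c=h+\bar h\kappa=\gamma-h\beta',\qquad b'=\bar h\beta',\qquad b=\bar h\beta+h(c-b'). \tag{7}
$$

For $U=LH$, exchange primed and unprimed letters. The Harris inequality gives $b+b'\le c^2$.

A *pair* consists of a tile in column 1 and the next tile in column 0, or a translate of these. Its law is $U_{23}U_{01}$, where subscripts list the generators used.

In all our examples, the apex of $L$ is attached by a pendant bond of probability $p$. In every pair we add a *chord*, open with probability $\eta$. It joins the inner end of this bond in the column-0 tile to the vertex between $H$ and $L$ in the column-1 tile. The three lattices arise as follows.

- For $G_1$, take $U=LH$, where $L$ is a triangle followed by the pendant bond.
- For $G_2$, take $U=HL$, where $L$ has a base of two bonds in series. Their common vertex leads to the apex through bonds of probabilities $v$ and $p$ in series.
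- For $G_3$, take $U=HL$, where $L$ is a triangle followed by the pendant bond.

Let $U^\circ=1-cf_0$ and $U^\bullet$ be the tile with the bond $p$ closed and open, respectively. Thus $pU^\bullet=U-\bar pU^\circ$. Conditioning on this bond gives the law $X$ of a pair whose chord is open:

$$
X=L_{23}U^\bullet_{01}(1-\bar phf_2)\qquad\text{for }G_1, \tag{8}
$$

$$
X=H_2U^\bullet_{01}\big[\bar pL_{23}+p(1-\gamma f_3)\big]\qquad\text{for }G_2,G_3. \tag{9}
$$

Here $H_2=1-hf_2$. Let $P^{\rm ch}$ be the value of $P_G$ at $\eta=1$.

### B. Amplitudes

A *window* is a finite set of tiles forming a disc. A *filling* is a planar connection pattern replacing those tiles, or a linear combination of such patterns. Write $V^*$ for the image of $V$ under a half-turn. On a pair, $*$ reverses products and sends $f_i$ to $f_{3-i}$.

**Proposition 1.** *Suppose that $G_1$, $G_2$ or $G_3$ is exact. Fix the probabilities in its tile in $(0,1)$, with $\phi(U)=0$. There is a linear functional $\langle\cdot\rangle$ on fillings, called the amplitude, such that:*

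- *(a) it is translation invariant and is unchanged when tiles of law $U$ are added to the window;*
- *(b) $\langle V^*\rangle=-\langle V\rangle$;*
- *(c) it does not decrease when connections are added;*
- *(d) on a single tile it equals $\phi$;*
- *(e) $\langle X\rangle=P^{\rm ch}$.*

The amplitude measures the effect of a defect on $M_n$, relative to the effect of one tile. Comparing such effects goes back to Aizenman and Grimmett [17]. To obtain the exact identity (b), we interpolate between the lattice and its dual by reversing clusters of defects. The proof is in Appendix A.

We need two estimates that are uniform as $c\to0$. A *box* is a window of four adjacent columns and $\lfloor1/c\rfloor$ time steps.

**Lemma 1.** *There are absolute constants $C_0,\delta>0$ such that, for small $c$, properties (a)–(d) imply:*

- *(i) every connection pattern in a window contained in a box has amplitude at most $C_0$ in absolute value;*
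- *(ii) $\Theta:=\langle f_2e_1e_3\rangle\ge\delta$.*

The proof is in Appendix B.

### C. Three lattices where the formula fails

**Proposition 2.** *None of $G_1,G_2,G_3$ is exact.*

*Proof.* We show that (a)–(d) contradict (e). The constants in all error terms below are absolute.

For $G_1$, Appendix C gives

$$
\langle X\rangle-P^{\rm ch}=\frac{\bar ph(p-h)}{p\bar h}\Big[(c^2-b-b')\Theta+O(c^3)\Big]. \tag{10}
$$

Let the link and the base of the triangle each be closed with small probability $t$, and give the other two sides probability $1/2$. Then $\kappa=3t/4$, $\gamma=3p/4$ and $\beta=\beta'=pt/4$. The condition $\phi(U)=0$ gives $p=7t/3+O(t^2)>h$. By Eq. (7),

$$
c^2-b-b'=pt/16+O(t^3).
$$

By Lemma 1(ii), the right side of Eq. (10) is positive for small $t$.

For $G_2$ and $G_3$, put $\Upsilon=\kappa\gamma-\beta-\beta'$ and $z=\langle f_2f_1f_3\rangle$. If $p\ge1/2$ and $\Upsilon=O(c^3)$, Appendix D gives

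$$
\langle X\rangle-P^{\rm ch}=\bar ph\Big[\kappa\beta'+(\kappa\beta'-\Upsilon)z+O(\beta'^2/c+c^4)\Big]. \tag{11}
$$

Take $h=\theta t$ and $p=1-\theta$, with $\theta$ and $t$ small.

For $G_2$, close the earlier and later base bonds with probabilities $q_1=t$ and $q_2=\theta t$. Fix $v$ by $\phi(U)=0$. Expanding $L=(1-q_1f_0)(1-pvf_1)(1-q_2f_0)$ gives

$$
\kappa=q_1+q_2-q_1q_2,\qquad \beta'=pvq_2\bar q_1,\qquad \Upsilon=q_1\bar q_2\beta'.
$$

For $G_3$, close the base with probability $t$. Give the side at the earlier terminal probability $s'=\theta t$. The condition $\phi(U)=0$ fixes the other side at $s=t[1+O(\theta+t)]$. Then

$$
\kappa=t(1-ss'),\qquad \beta'=pts'\bar s,\qquad \Upsilon=s(1-s')\beta'.
$$

In both cases $c$ and $\kappa$ are of order $t$, $\beta'$ is of order $\theta t^2$, and $\Upsilon=\kappa\beta'[1+O(\theta+t)]$. Since $z$ is bounded, the bracket in Eq. (11) equals

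$$
\kappa\beta'[1+O(\theta+t)]+O(t^4).
$$

This is positive if we first fix $\theta$ small and then take $t$ small. ∎

## IV. Generic formulas for the critical manifold

We have proved $4\Rightarrow1$, and $1\Rightarrow2$ is immediate. Two implications remain.

### A. A cell that is not split has one of the three minors

We use a lemma of Wood and Linusson [18]. Three distinct vertices of a graph root a triangle minor unless the removal of some vertex leaves at most one of them in each component. Let $G$ be a cell that is not split.

Suppose that, for some vertex $o$, no component of $G-o$ contains three terminals. Two components then contain two terminals each. By planarity we may take these pairs to be $A,B$ and $C,D$. If a vertex separated $A,B,o$ pairwise, then $G$ would be split. Hence $A,B,o$ root a triangle minor on their side of $o$, and so do $C,D,o$. This gives $G_1$.

Otherwise, every vertex leaves a component containing at least three terminals. Orient the block–cut tree towards these components and choose a sink. The sink is a block that the terminals reach at four distinct vertices $A',B',C',D'$. These lie in this order on its outer cycle.

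If $(A',C')\ne(A,C)$ and $(B',D')\ne(B,D)$, this cycle gives $G_2$. We may therefore assume $B'=B$ and $D'=D$. Since $G$ is not split, a path joins the two open arcs between $B$ and $D$. If $(A',C')\ne(A,C)$, contracting those arcs gives $G_3$.

We are left with all four terminals on the cycle. There is a path from $A$ to $C$ avoiding $B,D$, and a path from $B$ to $D$ avoiding $A,C$. They meet, so the block with its terminals removed has a component $Y$ adjacent to all four terminals. Write $(AB)$, $(BC)$ and so on for open arcs. If $Y$ misses two opposite arcs, contracting $Y$ gives $G_1$.

If not, $Y$ contains a path between consecutive arcs, say $(AB)$ and $(BC)$, whose interior avoids the cycle. Let $\Pi$ be the union of this path and these two arcs. Since $Y$ is adjacent to $D$, a further path joins $\Pi$ to the open arc $(CDA)$, with its interior avoiding both $\Pi$ and the cycle. By symmetry, assume that it starts outside $(BC)$.

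Contract $\Pi\setminus(BC)$ and the interior of the new path to a vertex $o$. Contract $(BC)$ into $C$, and $(CDA)$ into $D$. We obtain the triangles $BCo$ and $DAo$, hence $G_1$. This proves $3\Rightarrow4$.

### B. No other multilinear formula is possible

Let a nonzero multilinear polynomial $Q$ vanish on the critical manifold of $G$. Suppose that $G$ has some $G_k$ as a minor. We can reach it one bond at a time through connected cells.

Deleting or contracting bond $i$ amounts to setting $p_i=0$ or $1$. Every critical point of the resulting cell is a limit of critical points of $G$. Indeed, by (F2) there are points of both phases arbitrarily near it. By (F1) they keep their phases when moved slightly into the cube, and the segment between them contains a critical point.

The restriction of $Q$ therefore vanishes on the smaller critical manifold. If the restriction is identically zero, first divide $Q$ by $p_i$ or $1-p_i$. We eventually obtain a nonzero multilinear $Q$ for $G_k$ itself.

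Choose the bonds $(i,j)$ as $(Ao,Co)$ in $G_1$, $(A'B',CD)$ in $G_2$, and $(A'B,A'D)$ in $G_3$. The faces $p_i=0$, $p_i=1$ and $p_j=0$ describe five-bond cells. These are exact by $3\Rightarrow4\Rightarrow1$. In each of them, every bond lies on a noncontractible cycle of the one-cell torus, so its polynomial $P$ depends on all five variables.

This polynomial is irreducible. Factors of a multilinear polynomial involve disjoint sets of variables. Since $P(\mathbf0)=-1$ and $P(\mathbf1)=1$, one factor changes sign between these points. Monotonicity of $P$ then forces the other factor to be constant.

An irreducible real polynomial that changes sign in the cube divides every polynomial vanishing on its zeros there. Thus $Q$ is a constant multiple of $P_{G_k}$ on each of the three faces. We have $P_{G_k}=-1$ both when all bonds are closed and when only bond $i$ is open, so the three constants agree. By linearity in $p_i$, the polynomial $Q$ is a nonzero multiple of $P_{G_k}$.

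This makes $G_k$ exact, contrary to Proposition 2. Hence $2\Rightarrow3$, and the theorem follows. ∎

The theorem disproves the inhomogeneous form of Wu's kagome conjecture and the $(4,8^2)$ formula of Ref. [8]. It also disproves the $(3,12^2)$ formula, because that cell has $G_1$ as a minor. Ohzeki's second generic formula, for the full tiling, is the planar dual of Eq. (1). The theorem therefore decides its validity when applied to the dual cell.

## V. Conclusion

The four-terminal duality formula gives the whole critical manifold precisely for cells of triangular or bow-tie type. For every other cell, the critical manifold lies in no multilinear hypersurface. Three six-bond lattices account for all failures.

The theorem concerns the manifold with independent bond probabilities. It does not exclude agreement at special points, and it does not determine the homogeneous kagome threshold. The corresponding classification for cells with more than four terminals remains open.

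## Appendix A: Construction of the amplitude

In this appendix, constants may depend on $U$ and the window, but not on $\eta$ or $n$.

**A balanced torus.** Close each link additionally with probability $\xi$. Let $Z=e_0U$ or $Ue_0$ be the tile with its link closed. Then

$$
P_G=\eta P^{\rm ch}+\xi\phi(Z)+O(\eta\xi),\qquad P^{\rm ch}>0>\phi(Z).
$$

For small $\eta$, the polynomial changes sign between two values of the form

$$
\xi=\eta P^{\rm ch}/|\phi(Z)|+O(\eta^2). \tag{A1}
$$

Exactness places these values in opposite phases. We can therefore choose $n\ge1/\eta$ and an intermediate $\xi$ with $M_n=0$.

**Reversing defects.** Mark a pair if its chord is open or if the link of its first tile receives the extra closure. Marks are independent, with probability $\epsilon=\eta+\xi-\eta\xi$. Each tile belongs to two pairs, so pairs form rows.

A *string* $\sigma$ is a maximal run of marked pairs in a row. Write $\ell(\sigma)$ for its number of pairs. Distinct strings occupy disjoint tiles. Given the marks, the strings are independent random fillings with laws $X_\sigma$, and all remaining tiles have law $U$.

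A half-turn about the centre of a string preserves its set of tiles. For a completely marked row, use any tile as the centre. Define $\mathbb P_\lambda$ by giving each string, independently, the law $X_\sigma$ with probability $\lambda$ and $X_\sigma^*$ otherwise. A global half-turn maps $\mathbb P_\lambda$ to $\mathbb P_{1-\lambda}$ and reverses $F$. Therefore

$$
\mathbb E_1F=M_n=0,\qquad \mathbb E_0F=0. \tag{A2}
$$

Call a set $\Lambda$ of tiles *free* if no string meets it. Put

$$
\mathcal E_\Lambda(V)=\int_0^1\mathbb E_\lambda\big[F(\text{with }V\text{ in }\Lambda);\ \Lambda\text{ free}\big]\,d\lambda.
$$

This functional is translation invariant, monotone, and odd under $*$. Let $I=\mathcal E(e_1)-\mathcal E(e_0)$ for a single tile. We have $I>0$, since $F$ is not constant.

**Error bounds.** Every connection pattern lies between the filling by tiles in state "none" and the filling by tiles in state "all". Pass between these extremes one tile at a time. If $\rho>0$ is the smaller of the probabilities of these two states under $U$, then

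$$
|\mathcal E_\Lambda(V)-\mathcal E_\Lambda(V')|\le|\Lambda|\rho^{-|\Lambda|}I \tag{A3}
$$

for probability fillings $V,V'$. The same argument applies to a disjoint union of windows and strings.

The event that $\sigma$ is a string has $(\epsilon/\bar\epsilon)^{\ell(\sigma)}$ times the probability that its tiles are free. The two events give the same conditional law outside $\sigma$.

Now enlarge $\Lambda$ to $\Lambda'$ by adding tiles of law $U$. The difference $\mathcal E_\Lambda(V-V')$ changes only through strings that meet $\Lambda'$ but not $\Lambda$. At most $(\ell+1)|\Lambda'|$ such strings have length $\ell$. Summing Eq. (A3) over them bounds the change by $O(\eta I)$.

**The limit.** For a probability filling $V$, define

$$
\langle V\rangle=\lim_{\eta\to0}\frac2I\,\mathcal E_\Lambda(V-U^{\otimes\Lambda}),
$$

and extend linearly. By Eq. (A3), the limits exist along a common subsequence. Properties (a)–(c) follow from the preceding discussion. Property (d) follows from (b) and the normalization.

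Finally, differentiate $\mathbb E_\lambda F$ in $\lambda$ and integrate. Equation (A2) gives

$$
0=\sum_\sigma(\epsilon/\bar\epsilon)^{\ell(\sigma)}\,\mathcal E_\sigma(X_\sigma-X_\sigma^*).
$$

There are at most $n^2$ strings of each length, so those of length at least two contribute $O(n^2\eta^2I)$. For length one,

$$
\epsilon X_\sigma=\eta X+\xi Z_{23}U_{01}+O(\eta^2).
$$

Divide by $n^2\eta I$ and use Eq. (A1). The limit is $\langle X\rangle-P^{\rm ch}=0$, which is (e).

## Appendix B: Proof of Lemma 1

**(i)** By (a), it suffices to treat a full box $\Lambda$. Enlarge it to $\Lambda'$ by one column on the right and two tiles at both ends of every column. Let $\Phi(\omega)$ be the amplitude of a tile configuration $\omega$ on $\Lambda'$. Under the product law $U^{\otimes\Lambda'}$ its mean is zero.

Resampling one tile changes its state with probability at most $4c$. By (c) and (d), the mean absolute effect of any such change is at most $\phi(e_1)-\phi(e_0)=2$. Resampling all tiles in succession gives

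$$
\mathbb E|\Phi|\le8c|\Lambda'|=O(1).
$$

Next, join the base terminals in every tile, which changes its law to $1-cf_1$. Condition each column of $\Lambda$ to contain a tile in state "all". This condition has probability bounded below. The resulting law has bounded density relative to $U^{\otimes\Lambda'}$, because the density per tile is $1+O(c)$.

Under the new law, all terminals of $\Lambda$ are connected within $\Lambda'$. By (a) and (c), the amplitude of any pattern in $\Lambda$ is at most the new mean of $\Phi$, which is $O(1)$. Duality gives the lower bound.

**(ii)** Put $R=e_2e_1e_0$. The relations between the generators give

$$
f_2e_1e_3+Rf_2e_1e_3=e_1e_3-e_0e_2e_1e_3.
$$

The last pattern is self-dual, and $\langle e_1e_3\rangle\ge\langle U_{23}e_1\rangle=1$. Hence

$$
1\le\Theta+\langle Rf_2e_1e_3\rangle. \tag{B1}
$$

Enlarge the pair by all tiles in columns $-1,0,1,2$ that precede its later tile by at most $\tau/c$ steps, where $\tau<1/2$ is fixed. Let $[V]$ be the amplitude when the pair contains $V$ and every added tile is the identity. The added tiles are all identities with probability $1-O(\tau)$. By (i),

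$$
\langle Rf_2e_1e_3\rangle\le[Rf_2e_1e_3]+O(\tau).
$$

For small $c$, with probability at least a constant times $\tau^3$, exactly three added tiles differ from the identity and they spell $R$. All other configurations contribute nonnegatively to $\Theta$, by (c). Thus $[Rf_2e_1e_3]\le C_1\tau^{-3}\Theta$ for an absolute constant $C_1$.

Equation (B1) now gives $1\le(1+C_1\tau^{-3})\Theta+O(\tau)$. A sufficiently small fixed $\tau$ proves (ii).

## Appendix C: Derivation of Eq. (10)

All amplitudes below refer to one pair, and every fixed word has bounded amplitude by Lemma 1. Properties (a) and (d) give, for any tile element $Z$,

$$
\begin{gathered}
\langle Z_{23}U_{01}\rangle=\langle U_{23}Z_{01}\rangle=\phi(Z),\\
\langle U_{23}f_2U_{01}\rangle=\phi(Uf_0)=1-c+b,\\
\langle U_{23}U_{01}f_2\rangle=\phi(f_0U)=1-c+b'.
\end{gathered}\tag{C1}
$$

In the last line, $f_2$ is absorbed into the next tile.

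For $W=f_1f_2$ or $f_2f_1$, both $U_{23}WU_{01}$ and $U_{01}WU_{23}$ are self-dual. The latter fills the window made of the first tile of the pair and the preceding tile of column 0. Properties (a) and (b) give

$$
\langle U_{23}WU_{01}\rangle=\langle WU_{23}U_{01}\rangle=0. \tag{C2}
$$

Define the following amplitudes; each second expression follows from duality:

$$
\begin{aligned}
x&=\langle f_1f_3\rangle=-\langle f_0f_2\rangle,&
u&=\langle f_2f_3f_1f_0\rangle=-\langle f_3f_2f_0f_1\rangle,\\
y&=\langle f_3f_2f_1\rangle=-\langle f_2f_1f_0\rangle,&
y'&=\langle f_1f_2f_3\rangle=-\langle f_0f_1f_2\rangle,\\
z&=\langle f_2f_1f_3\rangle=-\langle f_0f_2f_1\rangle,&
z'&=\langle f_1f_3f_2\rangle=-\langle f_1f_0f_2\rangle.
\end{aligned}
$$

The words $f_1f_2$ and $f_2f_1$ have amplitude zero. By Eq. (C1), the words $f_0f_1$, $f_1f_0$, $f_2f_3$ and $f_3f_2$ have amplitude $O(c)$. Expanding Eqs. (C1) and (C2) to first order gives

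$$
\begin{gathered}
\langle f_2\rangle=-\langle f_1\rangle=1-cx+O(c^2),\\
y-z=1+O(c),\qquad y'-z'=1+O(c).
\end{gathered}\tag{C3}
$$

In particular, $\Theta=1+z+O(c)=y+O(c)$.

Put $N=U^\circ_{01}-U_{01}=cf_1-bf_0f_1-b'f_1f_0$. Then $e_2Ne_2=0$ and $\langle U_{23}N\rangle=-c$. Also,

$$
\langle f_2N\rangle=bz+b'y,\quad
\langle f_2f_3N\rangle=cz-b'u,\quad
\langle f_3f_2N\rangle=cy+bu. \tag{C4}
$$

So far the calculation applies to all three lattices. For $G_1$, put $J=\langle U_{23}f_2N\rangle$ and $k=h/\bar h$. Equation (C1) and $f_2Nf_2=f_2N+Nf_2-N$ give

$$
\begin{gathered}
\langle U_{23}f_2U^\circ_{01}\rangle=J+1-c+b,\qquad
\langle U_{23}Nf_2\rangle=J+b-b',\\
\langle U_{23}f_2Nf_2\rangle=2J+b-b'+c.
\end{gathered}
$$

Equation (8) reads $pX=U_{23}(1+kf_2)(pU^\circ_{01}-N)(1-\bar phf_2)$. Consequently,

$$
p\langle X\rangle=\bar pc(1+hk)+p^2k(1-c+b)+\bar pk(b-b')-\bar pk(p-h)J.
$$

Contracting the chord gives a single tile: a link closed with probability $\bar ph$, followed by $L$ with $p=1$. Equations (2) and (7) give

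$$
\begin{aligned}
pP^{\rm ch}&=\gamma-\bar ph\beta'-p\big[1-(1-\bar ph)(1-\kappa)\big]\\
&=\bar pc+kb-\bar pk(b'-hc+hb)+p^2k(1-c).
\end{aligned}
$$

Subtraction yields

$$
p(\langle X\rangle-P^{\rm ch})=-\bar pk(p-h)(J+b).
$$

Finally, Eqs. (C3) and (C4) give

$$
J=bz+b'y-c^2y+O(c^3)=-b-(c^2-b-b')\Theta+O(c^3).
$$

This proves Eq. (10).

## Appendix D: Derivation of Eq. (11)

Here $U=HL$ and $\Upsilon=O(c^3)$. Equation (7) gives

$$
c\gamma-b-b'=\bar h\Upsilon+h\beta',\qquad c^2=b+b'+O(c^3). \tag{D1}
$$

Put

$$
\alpha=\langle H_2U_{01}L_{23}\rangle,\qquad
\tilde\alpha=\big\langle[H_2(1-\gamma f_3)-U_{23}]N\big\rangle.
$$

Expand Eq. (9), noting that $f_3$ commutes with $U_{01}$ and that $U^\circ_{01}$ commutes with $f_2,f_3$. Equation (C1) gives

$$
p\langle X\rangle=\bar p(\alpha-p\tilde\alpha)+p^2(\gamma-h)+\bar pc.
$$

Contracting the chord gives $L$ with its pendant bond open and an extra base bond of probability $p$, followed by the link. Hence

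$$
pP^{\rm ch}=\gamma-\bar ph\beta-ph-p\bar p(c-h).
$$

Using $\gamma-c=h\beta'$, we obtain

$$
p(\langle X\rangle-P^{\rm ch})=\bar p\big[\alpha+h(\beta-\beta')-p(\tilde\alpha+h\beta')\big]. \tag{D2}
$$

**Evaluation of $\tilde\alpha$.** We have

$$
H_2(1-\gamma f_3)-U_{23}=(c-h)f_2-h\beta'f_3+(h\gamma-b)f_2f_3-b'f_3f_2.
$$

Together with Eq. (C4), this gives

$$
\tilde\alpha/h=(c\gamma-b)z-b'y-\gamma b'u-\beta'cx+O(c^4). \tag{D3}
$$

Expanding $\langle f_2f_1U_{23}U_{01}\rangle=0$ to second order gives

$$
c(y-z-\langle f_2\rangle)+c^2(u+z-y-z')+b(y'-y)=O(b'+c^3).
$$

By Eqs. (C3) and (D1), this becomes

$$
y=z+1-c(x+u-y)+O(b'/c+c^2).
$$

On substitution into Eq. (D3), the terms in $x$ and $u$ cancel to the stated accuracy. Using Eq. (D1) and $c-h=\kappa+O(c^2)$, we find

$$
\tilde\alpha/h+\beta'=(\Upsilon-\kappa\beta')z-\kappa\beta'+O(\beta'^2/c+c^4). \tag{D4}
$$

**Evaluation of $\alpha$.** Let $K=[f_1,f_2]$ and

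$$
\Gamma=[f_2,U_{01}]=cK-bf_0K-b'Kf_0.
$$

The word $U_{01}U_{23}$ is self-dual, so $\alpha=-h\langle\Gamma L_{23}\rangle$. Since $L_{23}=U_{23}+hf_2L_{23}$ and $\Gamma f_2=e_2N$,

$$
-\alpha/h=\langle U_{23}\Gamma\rangle+h\langle e_2NL_{23}\rangle+\langle[\Gamma,U_{23}]\rangle. \tag{D5}
$$

The first term equals $b-b'$, by Eq. (C1). For the second, Eqs. (C3), (C4) and (D1) give

$$
\begin{aligned}
\langle e_2NL_{23}\rangle
&=-c+c^2x-bz-b'y+c\kappa-c\gamma(x-z)+O(c^3)\\
&=-c+c\kappa-b'+O(c^3).
\end{aligned}
$$

For the third, put $S=[K,f_2+f_3]$. Equation (C2) says that $\langle[K,U_{23}]U_{01}\rangle=0$, so

$$
\langle[K,U_{23}]\rangle=-c^2\langle S(f_0+f_1)\rangle+O(c^3).
$$

It follows that

$$
\langle[\Gamma,U_{23}]\rangle=cb\langle[f_0,S]\rangle-c^3\langle Sf_1\rangle+O(c^4).
$$

Now $[K,f_2]=2f_1-f_1f_2-f_2f_1$ and $Kf_1=f_1f_2-f_2$, while $[f_0,[K,f_3]]$ is self-dual. Therefore

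$$
\begin{aligned}
\langle[f_0,S]\rangle&=y'+z-z'-y+O(c)=O(c),\\
\langle Sf_1\rangle&=-\langle f_2\rangle+y'-z'+O(c)=O(c).
\end{aligned}
$$

The third term of Eq. (D5) is thus $O(c^4)$. Equation (7) now gives

$$
-\alpha/h=\beta-\beta'+h\Upsilon+O(c^4)=\beta-\beta'+O(c^4).
$$

Inserting this and Eq. (D4) into Eq. (D2) proves Eq. (11).

## References

[1] M. F. Sykes and J. W. Essam, J. Math. Phys. **5**, 1117 (1964).

[2] C. R. Scullard, Phys. Rev. E **73**, 016107 (2006); R. M. Ziff, Phys. Rev. E **73**, 016134 (2006); L. Chayes and H. K. Lei, J. Stat. Phys. **122**, 647 (2006).

[3] B. Bollobás and O. Riordan, in *An Irregular Mind* (Springer, 2010), p. 131.

[4] F. Y. Wu, J. Phys. C **12**, L645 (1979).

[5] R. M. Ziff, C. R. Scullard, J. C. Wierman and M. R. A. Sedlock, J. Phys. A **45**, 494005 (2012).

[6] G. R. Grimmett and I. Manolescu, Probab. Theory Relat. Fields **159**, 273 (2014).

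[7] M. Ohzeki, *Duality with real-space renormalization and its application to bond percolation*, Phys. Rev. E **87**, 012137 (2013).

[8] C. R. Scullard and R. M. Ziff, Phys. Rev. E **73**, 045102(R) (2006); J. Stat. Mech. P03021 (2010).

[9] C. R. Scullard and J. L. Jacobsen, J. Phys. A **45**, 494004 (2012).

[10] Z. Li, S. Hu, T. Xiao, X. Cai, X. Tan, Y. Deng and K. Chen, arXiv:2610.11118, Appendix E.2.

[11] X. Feng, Y. Deng and H. W. J. Blöte, Phys. Rev. E **78**, 031136 (2008); R. Parviainen, J. Phys. A **40**, 9253 (2007).

[12] C. R. Scullard, J. Stat. Mech. P09022 (2011).

[13] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[14] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[15] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[16] H. N. V. Temperley and E. H. Lieb, Proc. R. Soc. Lond. A **322**, 251 (1971).

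[17] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[18] D. R. Wood and S. Linusson, SIAM J. Discrete Math. **24**, 1632 (2010).
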